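# Which Multisums Have Rational Function Certificates?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all hypergeometric terms, in any number of summation variables, that satisfy the conclusion of the fundamental theorem of Wilf and Zeilberger. For double sums we obtain complete versions of the algorithms of Gosper and Zeilberger.

## 1. Introduction

Many identities of combinatorics and of the theory of special functions can be proved by exhibiting a few rational functions. These certify that some recurrence operator, a *telescoper*, turns the summand into a sum of differences. Wilf and Zeilberger [WZ1, WZ2] showed that every proper-hypergeometric summand has a telescoper. Their hypothesis is not necessary, and one would like to know exactly how far the method reaches.

For *single* sums the answer is due to Abramov [Ab]: the summand must be a proper term plus a difference. There are mixed analogues [CCFFL]. For *multiple* sums the answer is known when the summand is a rational function, by Chen, Hou, Labahn and Wang [CHLW] for double sums and by Chen, Du and Fang [CDF] in general.

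The companion problem is to extend Gosper's algorithm [Go] to several variables. It was raised by Andrews and Paule [AnP] and is Problem 9 of [CK]. It too has been solved for rational functions [CS2, CDF, CDFW]. For bivariate hypergeometric terms there are necessary conditions and a heuristic for the denominators of the certificates [CHM].

Here we give a necessary and sufficient condition for an *arbitrary* hypergeometric term, in *any* number of summation variables, to have a telescoper. We also show that every telescoper of a proper term has proper certificates, and we reduce arbitrary WZ-tuples to proper ones. For double sums we decide summability, decide whether a telescoper exists, and find one of least order.

We treat ordinary sums only, not integrals or $q$-sums. For three or more summation variables our criterion is structural, and we do not claim a decision procedure.

## 2. Hypergeometric multivariate terms

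Let $C$ be an algebraically closed field of characteristic $0$, let $x=(x_1,\dots,x_m)$, and put $S=C[x]$, $L=C(x)$. The group $G=\mathbb Z^m$ acts by shifts. A polynomial $a\cdot x+c$ with $0\ne a\in\mathbb Z^m$ is *integer-linear*. Irreducible polynomials are taken up to scalars, and those that are not integer-linear are *improper*. Let $A\subset L$ be obtained from $S$ by inverting all integer-linear polynomials.

A term $F$ is *hypergeometric* if $gF/F\in L^\times$ for all $g\in G$. We treat terms formally, so an identity between them means the identity of rational functions that remains after division by $F$. By the Ore–Sato theorem (see [AP]), we may write $F=fT$ with $f\in L$ and
$$T=\xi^x\prod_{i=1}^{\nu}(a_i\cdot x+c_i)!^{\,e_i},\qquad a_i\in\mathbb Z^m,\quad c_i\in C,\quad 0\neq e_i\in\mathbb Z. \tag{1}$$
Using the multiplication and reflection formulas, we arrange that each $a_i$ is primitive with positive first nonzero entry, and that $c_i-c_j\notin\mathbb Z$ whenever $i\ne j$ and $a_i=a_j$.

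Put $M=LT$ and $M^\circ=AT$. Both are $G$-stable, because each $gT/T$ is a unit of $A$. The elements of $M^\circ$ are the *proper* terms. Since $1/z=(z-1)!/z!$, each is a polynomial times an exponential and a quotient of factorials, as in [WZ1].

For a subgroup $\Lambda\subset G$ and a module $X$, write $\Delta_\Lambda X=\sum_{\lambda\in\Lambda}(\lambda-1)X$. Call $\Lambda$ *saturated* if $G/\Lambda$ is torsion-free. The stabilizer of a variety is saturated, since invariance under $g$ implies invariance under $Cg$. The stabilizer $G_p$ of an improper $p$ has rank at most $m-2$, for otherwise $p$ would be a polynomial in one integer form.

## 3. The fundamental theorem and its converse

Let $x=(n,k_1,\dots,k_r)$, with shifts $N,K_1,\dots,K_r$. Put $\Delta_i=K_i-1$, and let $\Gamma$ be the group generated by the $K_i$. The elements of $\Delta_\Gamma M$ are *summable*. A *telescoper* of $F$ is a nonzero operator $P(N,n)$, with polynomial coefficients, such that
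$$P(N,n)F=\sum_{i=1}^r\Delta_i(R_iF)\qquad\text{for some }R_i\in L. \tag{2}$$

A telescoping relation survives multiplication by a rational function that is fixed by all the shifts occurring in it. This suggests the following notion.

**Definition.** A term $qY$, with $q\in L$ and $Y\in M^\circ$, is *elementary* if there are a subgroup $\Lambda\subset\Gamma$, a shift $\tau\in G$ with positive $n$-component, and an operator $P\neq0$ such that $\Lambda$ and $\tau$ fix $q$, and $P(\tau,n)Y\in\Delta_\Lambda M^\circ$.

We also need residues, modelled on those of [CS1] and on the use of stabilizers in [CDF]. For irreducible $p$, let $S_p$ be the local ring at $p$, let $E_p=M/S_pT$ be the space of polar parts, and put $\Gamma_p=\Gamma\cap G_p$. For improper $p$ define
$$\operatorname{res}_pF=\sum_{\gamma\in\Gamma/\Gamma_p}[\gamma F]\ \in\ E_p/\Delta_{\Gamma_p}E_p .$$
Only finitely many summands are nonzero. If $G_p\not\subset\Gamma$, write $G_p=\Gamma_p\oplus\mathbb Z\tau_p$, where $\tau_p$ has positive $n$-component.

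**Theorem 1.** *For a hypergeometric term $F(n,k_1,\dots,k_r)=fT$ the following are equivalent.*

(a) *$F$ has a telescoper.*

(b) *$F$ is the sum of a summable term and finitely many elementary terms.*

(c) *For each improper factor $p$ of the denominator of $f$: if $G_p\subset\Gamma$ then $\operatorname{res}_pF=0$, and otherwise $\operatorname{res}_pF$ is annihilated by a nonzero operator $P(\tau_p,n)$.*

The conditions in (c) concern one orbit of poles at a time. They involve at most $r-1$ summation variables in the first case and $r-2$ in the second. For $r=1$ we recover Abramov's criterion.

**Corollary A.** *If $F$ is proper, then for every telescoper of $F$ the terms $R_iF$ in (2) can be chosen proper. An arbitrary $F$ is a summable term plus a proper term if and only if all its residues vanish.*

**Corollary B.** *A term $F(n,k_1,k_2)$ has a telescoper if and only if it is the sum of a summable term, a proper term, and finitely many terms $Z\in M$, each satisfying $\tau Z/Z\in C(n)$ for some $\tau\in G\setminus\Gamma$.*

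For the algorithms, $C$ is the algebraic closure of an explicitly given finitely generated field, and terms are given in the form $fT$.

**Theorem 2.** *There are algorithms for the following problems.*

(i) *Given rational multiples $F_1,\dots,F_h$ of a hypergeometric term in $k_1,k_2$, find all $c\in C^h$ for which $\sum c_iF_i$ is summable.*

(ii) *Given a hypergeometric term $F(n,k_1,k_2)$, decide whether it has a telescoper, and if so find one of least order, with certificates.*

## 4. Proof of Theorem 1

Until the last part of this section, $m$ is arbitrary, $\Gamma$ is *any* saturated subgroup of $G$, and $\Lambda$ denotes a saturated subgroup of $\Gamma$. We use group homology, so that $H_0(\Lambda,X)=X/\Delta_\Lambda X$. The ring of invariants $A^\Lambda$ is the analogue of $A$ for the lattice $G/\Lambda$, and $A$ is flat over it.

### Holonomic modules are flat

The algebra $D$ generated by $S$ and $G$ is the ring of differential operators on an $m$-dimensional torus. Let $D_d$ be the span of the $x^\alpha g$ with $|\alpha|,|g|\le d$. Call an $A$-module $X$ with semilinear $G$-action *holonomic* if $\dim_C D_de=O(d^m)$ for each $e\in X$. Equivalently, $X$ is a union of holonomic $D$-modules.

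The module $M^\circ$ is holonomic. Indeed, for proper $Y$ the quotients $gY/T$ with $|g|\le d$ can be written over a common denominator, with numerators and denominator of degree $O(d)$.

We use two standard facts [Bo]. First, Bernstein's inequality says that $\dim D_de\ge c\,d^m$ for some $c>0$ whenever $e\ne0$, over any field of characteristic $0$. Second, derived restriction to a smooth subvariety preserves holonomicity. The Koszul complex that computes $H_*(\Lambda,X)$ is the derived restriction to a subtorus. Hence, *if $X$ is holonomic, so is each $H_i(\Lambda,X)$ as a module over $A^\Lambda$ and $G/\Lambda$.*

The next lemma is close to results of Loeser and Sabbah [LS]. We prove it by a compactness argument borrowed from Bieri and Strebel [BS].

**Lemma 1.** *A holonomic $X$ is a directed union of $G$-stable, finitely generated, projective $A$-modules. In particular it is flat.*

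*Proof.* Fix $e\in X$. We claim that for each unit vector $u\in\mathbb R^m$,
$$e\in\sum_{h\in G,\ u\cdot h<0}A\,he. \tag{3}$$
Let $G_0=G\cap u^\perp$, of rank $m_0<m$, and let $\ell\ne0$ be an integer form fixed by $G_0$. Put
$$W=\sum_{u\cdot h\le0}S\,he\Big/\sum_{u\cdot h<0}S\,he .$$
If a nonzero polynomial in $\ell$ kills $e$ in $W$, then (3) holds, because that polynomial is a unit of $A$.

Otherwise apply Bernstein's inequality, for $G_0$ over $C(\ell)$, to $C(\ell)\otimes_{C[\ell]}W$. Multiplying the resulting independent elements by $1,\ell,\dots,\ell^d$ gives at least $c\,d^{m_0+1}$ elements of $D_{O(d)}e$ that are $C$-independent in $W$. Translate them by all $h$ with $|h|\le d$ in a complement of $G_0$. The translates are independent, as one sees by considering the largest $u\cdot h$ in a relation. Their number has order $d^{m+1}$, contrary to holonomicity. This proves (3).

By compactness of the sphere, there are $\varepsilon>0$ and finitely many relations (3) such that, for every $u$, one of them uses only shifts with $u\cdot h\le-\varepsilon$. Apply $g\in G$ to the relation for $u=g/|g|$. For large $|g|$ we have
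$$|g+h|^2\le|g|^2-2\varepsilon|g|+|h|^2<|g|^2 .$$
By induction on $|g|^2$, the module $\sum_gA\,ge$ is finitely generated.

The Fitting ideals of a finite sum of such modules are $G$-stable. A nonzero $G$-stable ideal of $A$ contains a nonzero polynomial, and hence, by taking differences, a nonzero constant. So every Fitting ideal is $0$ or $A$, and the module is projective. ∎

### An exact sequence

The following is a difference analogue of the exactness of Gersten complexes.

**Proposition.** *Let $X$ be holonomic, and put $I^1=\bigoplus_{p\text{ improper}}L/S_p$. For each $i$ the sequence*
$$0\to H_i(\Gamma,X)\to H_i(\Gamma,L\otimes_AX)\to H_i(\Gamma,I^1\otimes_AX) \tag{4}$$
*is exact. Its middle term is spanned by the images of the products $qz$, where $q\in L^\Lambda$, $z\in H_i(\Lambda,X)$ and $\Lambda\subset\Gamma$.*

*Proof.* **Step 1: resolutions.** The regular ring $A$ has a canonical injective resolution, the Cousin complex [Ha, Chs. IV–V]:
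$$0\to A\to I^0\to I^1\to\cdots,\qquad I^t=\bigoplus_{\operatorname{ht}\mathfrak q=t}\mathcal E(\mathfrak q).$$
Here $\mathcal E(\mathfrak q)$ is the injective hull of $A/\mathfrak q$, so $I^0=L$ and $I^1$ is as above. Let $B^j=\ker(I^j\to I^{j+1})$. Write $I_\Lambda^\bullet$ and $B^j_\Lambda$ for the same objects over $A^\Lambda$.

The identity of $A$ extends to a chain map $A\otimes_{A^\Lambda}I^\bullet_\Lambda\to I^\bullet$. This map is unique, because $A\otimes I_\Lambda^t$ is supported in height at least $t$ and so has no nonzero map to $I^{t-1}$. These maps are therefore $G$-equivariant and compatible with inclusions of subgroups.

Fix $j\ge1$, and put
$$\Phi_\Lambda=\{\mathfrak q:\operatorname{ht}(\mathfrak q\cap A^\Lambda)\ge j\},\qquad \widetilde B_\Lambda=A\otimes_{A^\Lambda}B^j_\Lambda .$$
Local cohomology commutes with flat base change, so the terms of $A\otimes I_\Lambda^\bullet$ are acyclic for sections with support in $\Phi_\Lambda$. Taking these sections in our chain map gives a quasi-isomorphism with source $A\otimes I_\Lambda^{\ge j}$. Thus there are resolutions, compatible as $\Lambda$ varies,
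$$0\to\widetilde B_\Lambda\to J^j_\Lambda\to J_\Lambda^{j+1}\to\cdots,\qquad J^t_\Lambda=\bigoplus_{\mathfrak q\in\Phi_\Lambda,\ \operatorname{ht}\mathfrak q=t}\mathcal E(\mathfrak q). \tag{5}$$
In particular $\widetilde B_{\Lambda'}\subset\widetilde B_\Lambda\subset\widetilde B_0=B^j$ when $\Lambda\subset\Lambda'$.

Form the bounded complex
$$\mathcal B_u=\bigoplus_{\Lambda_0\subsetneq\dots\subsetneq\Lambda_u}\widetilde B_{\Lambda_u},$$
whose differential is the alternating sum of the omissions of one subgroup. It resolves $B^j$: prefixing the subgroup $0$ to a chain is a contracting homotopy. Let $Q$ be its quotient by the chains with $\Lambda_0\ne0$, and put $\overline B=H_0(Q)$, a quotient of $B^j$.

**Step 2: vanishing.** We show that $Q$ resolves $\overline B$, and that
$$H_a(\Gamma,\overline B\otimes_AX')=0\qquad(a>0) \tag{6}$$
for every flat $A$-module $X'$ with semilinear $\Gamma$-action.

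Replace each term of $Q$ by its resolution (5), and filter the total complex by $t\ge j$. The $t$-th graded piece is a direct sum over the primes $\mathfrak q$ of height $t$. The summand for $\mathfrak q$ is $\mathcal E(\mathfrak q)$ tensored over $C$ with the augmented chain complex of the poset
$$\Pi_{\mathfrak q}=\{\Lambda\ne0:\mathfrak q\in\Phi_\Lambda\}.$$
A chain with $u$ members lies in homological degree $u-(t-j)$.

Let $Z\subset C^m$ be the variety of $\mathfrak q$, and let $Z_\Lambda$ be the closure of $Z+C\Lambda$. Then $\mathfrak q\in\Phi_\Lambda$ means that $\operatorname{codim}Z_\Lambda\ge j$. Sending $\Lambda$ to the stabilizer of $Z_\Lambda$ in $\Gamma$ is a closure operator on $\Pi_{\mathfrak q}$. So $\Pi_{\mathfrak q}$ is homotopy equivalent to its poset of closed elements [Q, §1]. There are two cases.

* If the stabilizer of $Z$ in $\Gamma$ is nonzero, it is the least closed element. The summand is then acyclic.
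* If the stabilizer is zero, a chain of closed elements gives irreducible varieties $Z\subsetneq Z_{\Lambda_1}\subsetneq\dots\subsetneq Z_{\Lambda_u}$. Hence $u\le t-j$.

So each graded piece has homology only in degrees $\le0$. Since $Q$ lies in degrees $\ge0$, it resolves $\overline B$.

Moreover, the homology of each graded piece is a direct sum over primes that $\Gamma$ permutes freely, so it is a free $C[\Gamma]$-module. Both properties persist when $\mathcal E(\mathfrak q)$ is replaced by $\mathcal E(\mathfrak q)\otimes X'$. The resulting graded pieces therefore have no $\Gamma$-hyperhomology in positive degrees, and neither has the total complex. As $X'$ is flat, that complex is quasi-isomorphic to $\overline B\otimes X'$. This proves (6).

**Step 3: generators.** We show that $H_i(\Gamma,B^j\otimes X)$ is spanned by the images of the products $bz$ with $b\in B^j_\Lambda$ and $z\in H_i(\Lambda,X)$.

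Let $\mathcal B^{(d)}\subset\mathcal B$ be the subcomplex of chains with $\operatorname{rank}\Lambda_0\ge d$. Then
$$\mathcal B^{(d)}/\mathcal B^{(d+1)}=\bigoplus_{\operatorname{rank}\Lambda=d}A\otimes_{A^\Lambda}Q_\Lambda ,$$
where $Q_\Lambda$ is the complex $Q$ formed for $A^\Lambda$ and $\Gamma/\Lambda$. By Step 2 it resolves a quotient $\overline B_\Lambda$ of $B^j_\Lambda$, on which $\Lambda$ acts trivially.

By Lemma 1, both $X$ and all the $H_b(\Lambda,X)$ are flat over $A^\Lambda$. Hence
$$H_b(\Lambda,\overline B_\Lambda\otimes_{A^\Lambda}X)=\overline B_\Lambda\otimes_{A^\Lambda}H_b(\Lambda,X).$$
By (6), these modules have no higher $\Gamma/\Lambda$-homology. The Hochschild–Serre spectral sequence now shows that $B^j_\Lambda\otimes H_i(\Lambda,X)$ maps onto $H_i(\Gamma,\overline B_\Lambda\otimes_{A^\Lambda} X)$.

This map factors through $H_i(\Gamma,\mathcal B^{(d)}\otimes X)$, by way of the summand $\widetilde B_\Lambda$ in degree $0$. By descending induction on $d$, the products $bz$ with $\operatorname{rank}\Lambda\ge d$ span $H_i(\Gamma,\mathcal B^{(d)}\otimes X)$. The case $d=0$ is our assertion.

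**Step 4: conclusion.** Each $b\in B^j_\Lambda$ lifts to $I_\Lambda^{j-1}$, hence to a $\Lambda$-invariant element of $I^{j-1}$. So each $bz$ lifts to $H_i(\Gamma,I^{j-1}\otimes X)$. The long exact homology sequences therefore break into short ones:
$$0\to H_i(\Gamma,B^{j-1}\otimes X)\to H_i(\Gamma,I^{j-1}\otimes X)\to H_i(\Gamma,B^j\otimes X)\to0 .$$
The cases $j=1,2$ give (4). The case $j=1$ also gives the spanning statement, since the left term then consists of products with $q=1$ and $\Lambda=\Gamma$. ∎

### Proof of Theorem 1 and Corollary A

Return to the notation of §3. With $X=M^\circ$ and $i=0$, the sequence (4) reads
$$0\to M^\circ/\Delta_\Gamma M^\circ\to M/\Delta_\Gamma M\xrightarrow{\ \operatorname{res}\ }\bigoplus_pE_p/\Delta_{\Gamma_p}E_p, \tag{7}$$
with one improper $p$ from each $\Gamma$-orbit. This is Corollary A.

The maps in (7) are $C(n)$-linear and commute with $N$. Call an element *finite* if a nonzero $P(N,n)$ kills it, that is, if it lies in a finite-dimensional $N$-stable $C(n)$-subspace. Sums of finite elements are finite. Every element of the left term is finite, by Lemma 1 over $A^\Gamma=C(n)$; this is the theorem of Wilf and Zeilberger for sums.

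**(a)⇔(c).** By (7) and the last remark, $[F]$ is finite exactly when $\operatorname{res}F$ is. We may treat each $G$-orbit of polynomials separately.

If $G_p\subset\Gamma$, the $N^ip$ lie in distinct $\Gamma$-orbits. A nonzero element of the corresponding direct sum has independent translates, so it is not finite.

Otherwise let $t$ be the $n$-component of $\tau_p$. Then $N$ permutes $t$ summands cyclically, and $N^t$ acts on each as $\tau_p$. So an element is finite exactly when each of its components is killed by a nonzero $P(\tau_p,n)$.

**(b)⇒(a).** If $qY$ is elementary, then $P(\tau,n)(qY)=qP(\tau,n)Y\in\Delta_\Lambda M$. Modulo summable terms, $\tau$ acts as a positive power of $N$. Hence $[qY]$ is finite.

**(a)⇒(b).** Let $W\subset M/\Delta_\Gamma M$ be a finite-dimensional $N$-stable $C(n)$-space containing $[F]$. The map $N$ is injective on $W$, hence bijective, so $G$ acts on $W$.

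Put $X=\operatorname{Hom}_{C(n)}(W,M^\circ)$ and $X_L=L\otimes_AX$. The matrices of $N^t$ on $W$ for $|t|\le d$ have a common denominator, and numerators, of degree $O(d)$. So $X$ is holonomic. The inclusion of $W$ is an $N$-invariant element
$$\iota\in\operatorname{Hom}_{C(n)}(W,M/\Delta_\Gamma M)=X_L/\Delta_\Gamma X_L .$$

If $\mathfrak a$ is the augmentation ideal of $C[G]$, then $H_1(G,X_L)=\ker(\mathfrak a\otimes_{C[G]}X_L\to X_L)$. Define $\partial:H_1(G,X_L)\to X_L/\Delta_\Gamma X_L$ by
$$(g-1)\otimes\omega\longmapsto\frac{N^t-1}{N-1}\,\omega,$$
where $t$ is the $n$-component of $g$. A lift $\omega$ of $\iota$ satisfies $(N-1)\omega=\sum\Delta_i\omega_i$ for some $\omega_i$. This relation is a cycle, and $\partial$ sends it to $\iota$.

Now apply the Proposition with *the whole group $G$* in place of $\Gamma$, and with $i=1$. It expresses $\iota$ as a sum of elements $\partial(qz)$, with $G'\subset G$ saturated, $q\in L^{G'}$ and $z\in H_1(G',X)$. Those with $G'\subset\Gamma$ vanish.

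For the others write $G'=\Lambda\oplus\mathbb Z\tau$, where $\Lambda=G'\cap\Gamma$ and $\tau$ has $n$-component $t>0$. Then $z=(\tau-1)\otimes\omega+\sum_{\lambda\in\Lambda}(\lambda-1)\otimes\omega_\lambda$, so
$$(\tau-1)\omega\in\Delta_\Lambda X,\qquad \partial(qz)=\sum_{i=0}^{t-1}(N^iq)(N^i\omega).$$
Each $N^i\omega$ thus induces a $C(n)$-linear map $W\to M^\circ/\Delta_\Lambda M^\circ$ that commutes with $\tau$. Some nonzero $P(\tau,n)$ kills $[F]\in W$. Hence $Y=(N^i\omega)([F])$ satisfies $P(\tau,n)Y\in\Delta_\Lambda M^\circ$, and $(N^iq)Y$ is elementary. Evaluating $\iota$ at $[F]$ gives (b). ∎

## 5. Double sums

The difficulty is that a certificate may have poles where the summand has none. We first locate and bound them.

Let $\lambda\in G$ be primitive, and choose unimodular coordinates $(s,t)$ in which $\lambda$ is $t\mapsto t+1$. Write $a_i\cdot x+c_i=\alpha_it+\beta_i(s)$, so that $\alpha_i=a_i\cdot\lambda$. Let $p\in C[s]$ be irreducible, and let $\kappa$ be the fraction field of $C[s]/(p)$. Note that $\lambda T/T$ is a unit of $S_p$.

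**Lemma 2.** *Suppose that some $\alpha_i\ne0$, and that $\lambda y/y\equiv1\pmod{p^e}$ for some $0\ne y\in M$ and $e\ge1$.*

(i) *Up to a scalar, $p=\alpha_j\beta_i-\alpha_i\beta_j-l$ for some $l\in\mathbb Z$ and some $i,j$ with $a_i\ne a_j$ and $\alpha_i\alpha_j\ne0$.*

(ii) *The vector $\lambda$ is orthogonal to some $ka_i-k'a_j$, with $a_i\ne a_j$ and integers $1\le k,|k'|\le\nu$.*

(iii) *If $m=2$, then $e<\nu$.*

*Proof.* Discard the indices with $\alpha_i=0$. Put $w_i=e_i\operatorname{sgn}\alpha_i$ and
$$\Omega_i=\{\eta\in\kappa/\mathbb Z:\alpha_i\eta+\beta_i\in\mathbb Z\}.$$
This is a coset of the subgroup of order $|\alpha_i|$. Modulo $p$, the $i$-th factorial contributes to the divisor of $\lambda T/T$ one point of multiplicity $w_i$ in each class of $\Omega_i$.

By hypothesis, $\lambda T/T\equiv u/\lambda u\pmod{p^e}$ for a unit $u$ of $S_p$. Modulo $p$, the multiplicities of $u/\lambda u$ sum to zero in each class. Hence
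$$\sum_{i:\ \eta\in\Omega_i}w_i=0\qquad\text{for every }\eta. \tag{8}$$
By the normalization of (1), cosets belonging to distinct indices with the same $a_i$ are disjoint. So some $\Omega_i$ meets an $\Omega_j$ with $a_j\ne a_i$. Then the nonconstant linear polynomial $\alpha_j\beta_i-\alpha_i\beta_j$ is an integer modulo $p$. This is (i).

For (ii) we imitate the Mirsky–Newman argument on covering congruences. The group generated by the $\Omega_i$ is finitely generated with cyclic torsion, so it has an injective complex character $\psi$. Pick $\eta_i\in\Omega_i$. Summing (8) against $\psi^h$ gives
$$\sum_{i:\ \alpha_i\mid h}w_i|\alpha_i|\,\psi(\eta_i)^h=0\qquad(h\in\mathbb Z).$$
Let $\alpha=\alpha_{i_0}$ have least absolute value. For the indices with $a_i=a_{i_0}$, the numbers $\psi(\eta_i)^\alpha=\psi(-\beta_i)$ are distinct. By Vandermonde's determinant, their total contribution is nonzero for some $h=k\alpha$ with $1\le k\le\nu$. So $k\alpha=k'\alpha_j$ for some $j$ with $a_j\ne a_{i_0}$ and some integer $k'$. Minimality gives $|k'|\le k$.

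For (iii), we have $p=s-s_0$, and $\lambda T/T$ is a constant times a product of factors $(t-\eta+\sigma_ip)^{w_i}$. Here $\eta$ runs through representatives of $\Omega_i$, and $\sigma_i\neq\sigma_j$ when $a_i\ne a_j$. Take logarithms in $\lambda T/T\equiv u/\lambda u$ and compare the coefficients of $p^k$ for $1\le k<e$. This shows that $\sum w_i\sigma_i^k(t-\eta)^{-k}$ has the form $\varphi(t+1)-\varphi(t)$ with $\varphi$ rational. Together with (8), we get
$$\sum_{i:\ \eta\in\Omega_i}w_i\sigma_i^k=0\qquad(0\le k<e).$$
A nonempty sum of this kind involves at most $\nu$ values $\sigma_i$, all distinct. Vandermonde's determinant gives $e<\nu$. ∎

**Lemma 3.** *Suppose that $p$ is improper, or that all the $a_i$ are equal. If $\rho\in(\lambda-1)E_p$ has pole order at most $\mu$, then $\rho=(\lambda-1)y$ for some $y$ of pole order at most $\mu$.*

*Proof.* A solution of higher order satisfies $\lambda y/y\equiv1\pmod p$. If some $\alpha_i\ne0$, Lemma 2(i) excludes this. Otherwise $\lambda T/T$ is constant. Identify the completion of $S_p$ with $\kappa(t)[[p]]$, with $\lambda$ acting on $t$ alone. Then $\lambda$ preserves the grading of $E_p$ by powers of $p$, and we may truncate $y$. ∎

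Next let $r=2$, and let $p$ be improper with $G_p\not\subset\Gamma$. Then $G_p=\mathbb Z\tau$ and $\Gamma_p=0$. Let $s_1,s_2$ be a basis of the integer forms fixed by $\tau$. An element of $E_p$ of pole order $\mu$ is uniquely
$$\rho=\sum_{0\le l<\mu\deg_{s_2}p}h_l(n,s_1)\,s_2^l\,p^{-\mu}T,\qquad h_l\in C(n,s_1). \tag{9}$$

**Lemma 4.** *A nonzero $\rho$ is killed by a nonzero $P(\tau,n)$ if and only if $\tau T/T\in C(n)$ and the denominator of each $h_l$ is a polynomial in $n$ times a polynomial in $s_1$.*

*Proof.* Under these conditions, (9) is a sum of terms $Z=b(n)c(s_1)s_2^lp^{-\mu}T$, each with $\tau Z/Z\in C(n)$. This proves sufficiency.

Conversely, suppose that the $\tau^j\rho$, $j\in\mathbb Z$, span a finite-dimensional $C(n)$-space. Their leading coefficients in $\kappa(n)$ then have, altogether, finitely many poles outside $C$. These coefficients are $\tau^jh\cdot\tau^jT/T$, where $h\ne0$ is the leading coefficient of $\rho$.

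Consider the factors $a_i\cdot x+c_i+l$ with $a_i\cdot\tau\ne0$ and $l\in\mathbb Z$, as polynomials in $n$ over $\kappa$. Because $p$ is improper, their roots are pairwise distinct, and they lie outside $C$ unless $a_i=(1,0,0)$. If any other $a_i$ had $a_i\cdot\tau\ne0$, then $\tau^jT/T$ would have unboundedly many poles outside $C$ as $j$ ranges over $\mathbb Z$. The factor $\tau^jh$ cancels only boundedly many, a contradiction.

So $\tau T/T\in C(n)$. A pole of $h_l\in C(s_1)(n)$ outside $C$ would likewise have infinitely many translates, which is impossible. ∎

*Proof of Corollary B.* Each kind of summand has a telescoper. Conversely, use Theorem 1(c) and Lemma 4 to write each nonzero residue of $F$ as a sum of terms $Z$ as above. The only improper pole of such a $Z$ is $p$. Subtracting these terms kills all residues, and Corollary A applies. ∎

*Proof of Theorem 2.* We use two known algorithms. One computes stabilizers of polynomials and tests their equivalence under integer shifts [CDF]. The other finds all rational solutions of an invertible first-order linear difference system [AB]. It allows unknown constants on the right side, by adjoining the equations $c_i(t+1)=c_i(t)$. Since $C$ is enumerable, any decomposition known to exist can be found by search.

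**(i)** Here $x=(k_1,k_2)$ and $\Gamma=G=\mathbb Z^2$.

Suppose first that all the $a_i$ are equal, or that there are none. After a unimodular change of variables, all $gT/T$ lie in $C(k_1)$ and $K_2T/T$ is constant. Then $\Delta_2$ is surjective on the submodule $C(k_1)[k_2]T$. By partial fractions, the quotient of $M$ by it is $\bigoplus_{p\notin C[k_1]}E_p$. So a term is summable exactly when its residues, defined as in §3, vanish at all these $p$. If $G_p=0$, this is linear algebra. If $G_p=\mathbb Z\lambda$, Lemma 3 makes it a first-order system over $C(t)$.

Now suppose that two of the $a_i$ differ. Improper polynomials have trivial stabilizer, so the vanishing of the improper residues of $\sum c_iF_i$ is a computable linear condition. Impose it and use (4). We may then assume that the $F_i$ are proper.

By Lemma 2(i) and (ii), we can compute a finite set $\mathcal L$ of linear polynomials that contains a translate of every $p$ for which the hypothesis of that lemma can hold. Let $\delta$ bound the degrees of the denominators of the $F_i/T$, and put $\mu=\delta+\sum|e_i|$. Define
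$$U=DT+\sum_iDF_i,\qquad U'=U+\sum_{p\in\mathcal L}D\,p^{-\mu-\nu}T .$$
Each factorial contributes poles of order at most $|e_i|$ to $gT/T$. So the localizations satisfy $U_p\subset p^{-\mu}S_pT$, and $p^{-\nu}U_p\subset U'_p$ for $p\in\mathcal L$. We claim that
$$U\cap\Delta_GM\subset\Delta_GU'. \tag{10}$$

Consider $M/U\to\bigoplus_pM/U_p$, the sum being over all irreducible $p$. Its kernel and cokernel are supported at points of $C^2$. These points are permuted freely, so both modules are free over $C[G]$. By Shapiro's lemma we get an injection
$$H_1(G,M/U)\hookrightarrow\bigoplus_p(M/U_p)^{G_p},$$
with one $p$ from each orbit whose stabilizer has rank one. The same holds for $U'$.

A nonzero invariant is represented by some $y$ with $U_p=p^eS_py$, $e\ge1$, and $\lambda y/y\equiv1\pmod{p^e}$, where $\lambda$ generates $G_p$. Some $\alpha_i$ is nonzero, since two of the $a_i$ are independent. By Lemma 2 we may take $p\in\mathcal L$, and $e<\nu$. Thus $y\in U_p'$.

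It follows that $H_1(G,M/U)\to H_1(G,M/U')$ is zero. The kernel of $H_0(G,U)\to H_0(G,M)$ is the image of $H_1(G,M/U)$, so it dies in $H_0(G,U')$. This is (10).

We can now work one variable at a time, as in [Ch]. Let $V$ be the image of $C(k_1)U'$ in $M/\Delta_2M$. It is the least $C(k_1)$-space that is stable under $K_1^{\pm1}$ and contains all $k_2^aY$, for $a\ge0$ and $Y$ among the listed generators of $U'$. Write $K_2Y/Y=u/v$ with $u,v\in C(k_1)[k_2]$. Then
$$\Delta_2\big(v(k_2-1)k_2^aY\big)=\big(u(k_2)(k_2+1)^a-v(k_2-1)k_2^a\big)Y .$$
As in [Go], the polynomial on the right has degree $a$ plus a constant, apart from at most one computable value of $a$. So finitely many known $k_2^aY$ span all of them modulo $\Delta_2M$.

Adjoin their $K_1$-shifts until the span is stable, testing linear dependence with [AB]. This terminates because proper terms have telescopers. The injective map $K_1$ is bijective on the resulting space, so we obtain a basis of $V$ and the matrix of $K_1$. By (10), $\sum c_iF_i$ is summable exactly when its class lies in $(K_1-1)V$. This is one more first-order system.

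**(ii)** Test condition (c) of Theorem 1. If $G_p=0$, the test is immediate. If $G_p=\mathbb Z\lambda\subset\Gamma$, Lemma 3 reduces it to a first-order system in $t$ over $C(s_1)$, where $s=(s_1,s_2)$. If $G_p\not\subset\Gamma$, use Lemma 4.

If a telescoper exists, apply (i) over $\overline{C(n)}$ to $F,NF,\dots,N^JF$ for $J=0,1,\dots$. Since $\overline{C(n)}(k_1,k_2)=\overline{C(n)}\otimes_{C(n)}L$, the space of relations is defined over $C(n)$, and so is its reduced echelon basis. The first nonzero relation gives a telescoper of least order, and search gives its certificates. ∎

## 6. WZ-tuples

A *WZ-tuple* is a solution in $M$ of $\Delta_0F_0+\dots+\Delta_rF_r=0$, where $\Delta_0=N-1$. It is *trivial* if $F_i=\sum_j\Delta_jF_{ij}$ with $F_{ij}=-F_{ji}$. The tuples modulo the trivial ones form $H_1(G,M)$, so the Proposition describes them.

**Corollary C.** *Modulo trivial tuples, every WZ-tuple is a sum of tuples of the following kind. Take a relation $\sum_l(\lambda_l-1)Y_l=0$ with $\lambda_l\in G$ and $Y_l$ proper, multiply the $Y_l$ by a rational function fixed by all the $\lambda_l$, and expand each $\lambda_l-1$ in the $\Delta_i$.*

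For $r=1$ such a multiplier lies in $A$. Thus every hypergeometric WZ-pair is a proper pair plus a trivial one. Rational WZ-pairs were described by Chen [C].

## 7. Examples: binomial sums with a quadratic denominator

Let $p=k_1^2+k_2^2+1$. The term $\binom n{k_1}\binom n{k_2}/p$ has no telescoper, although $p$ is free of $n$. Indeed, its residue is nonzero and $NT/T\notin C(n)$, so Lemma 4 applies.

For triple sums something new happens. Put
$$F=\frac1p\binom{k_1}{k_3}\binom{k_2}{n-k_3}\binom{k_1+k_2}{n}^{-1}.$$
The WZ proof of Vandermonde's identity shifts only $n$ and $k_3$, so $F$ is elementary:
$$(N-1)F=\Delta_3\left(-\frac{k_3(k_2-n+k_3)}{(n+1-k_3)(k_1+k_2-n)}\,F\right).$$

Yet $\operatorname{res}_pF\ne0$. Otherwise, by Lemma 3 and [Go], the equation
$$(k_3-k_1)(k_3-n)\,y(k_3+1)-k_3(k_3+k_2-n)\,y(k_3)=1$$
would have a solution $y\in\kappa[k_3]$. If $y$ has degree $d$, the left side has degree $d+1$, because $d-k_1-k_2\ne0$ in $\kappa$. So there is no solution.

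Nor does $M$ contain a term $Z$ with $\tau Z/Z\in C(n)$ and $\tau\ne0$. The multiplicities of the integer translates of $a_i\cdot x+c_i$ in $\tau Z/Z$ sum to $e_i\,a_i\cdot\tau$. Such a $\tau$ would therefore fix $k_1$, $k_2$, $k_3$ and $n-k_3$.

Thus the descriptions that suffice for single and double sums fail for triple sums, and the subgroups $\Lambda$ in Theorem 1(b) are needed.
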